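\documentclass[preprint,nofootinbib,aps,eqsecnum]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\PP}{\mathcal{P}}

\begin{document}
\title{Scalar gravitational radiation from binary systems in the quartic Galileon theory of massive gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A massive graviton has a scalar polarization which survives the massless limit and is hidden near compact sources only by its self-interactions. When these are of the quartic Galileon type, perturbation theory gives a divergent luminosity for a binary star, and there has been no prediction to compare with pulsar timing. We calculate the luminosity without expanding in the nonlinearity or in the mass ratio. We construct exact outgoing solutions of the field equation which holds deep inside the Vainshtein radius $R_V$. One of them describes an equal mass circular binary at any speed. For arbitrary masses and eccentricity, at leading order in the velocity, the orbital angular momentum decays at the rate $g=GM/R_V^2$ and the period obeys $\dot P_b/P_b=-3g\mathcal F$, where $\mathcal F$ is an elementary function equal to one for circular orbits. When the wavelength exceeds $R_V$, the scalar luminosity is larger than in the linear Fierz-Pauli theory by a factor of order $(R_V/a)^2$, where $a$ is the size of the orbit. Timing of PSR J1713+0747 limits the graviton mass in this theory to $m_g<1.9\times10^{-29}$ eV. The double pulsar gives $m_g<7.6\times10^{-30}$ eV if the solution also applies at larger wave amplitude, where its stability is open.
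\end{abstract}
\maketitle

\section{Introduction}

General relativity (GR) describes gravity by a massless spin-2 field, and one of the simplest ways to test it is to ask how large a mass $m_g$ this field could have. The linear theory of a massive graviton is that of Fierz and Pauli (FP) \cite{FP}. Its scalar polarization adds one third to the Newtonian force however small $m_g$ is, which is the van Dam-Veltman-Zakharov (vDVZ) discontinuity \cite{vDV,Zakharov}. Nonlinear interactions suppress this force inside the Vainshtein radius $R_V$ of a source \cite{Vainshtein}. In the decoupling limit of the ghost-free nonlinear FP theory \cite{dRG,dRGT} the self-interactions of the scalar are of the Galileon form \cite{NRT}, and they include a quartic term.

Binary pulsars test the radiative side of these theories. Their orbital decay follows the quadrupole formula \cite{PM} closely \cite{Weisberg,Freire}, with a precision of about $10^{-4}$ in the double pulsar \cite{Kramer}. Limits on $m_g$ in a linear theory without the vDVZ discontinuity were obtained in \cite{Finn,Miao}. Poddar, Mohanty and Jana \cite{PMJ} calculated the energy loss in the linear FP and Dvali-Gabadadze-Porrati (DGP) \cite{DGP} theories, and found that the scalar adds $1/18$ to the luminosity of a circular orbit when $m_g$ is well below the orbital frequency. They required $R_V$ to be shorter than the wavelength, which confines their results to $m_g>3.06\times10^{-22}$ eV (FP) and $m_g>7.84\times10^{-24}$ eV (DGP). They also took the linear source of the radiation to be unchanged by the screened region around the orbit.

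For smaller masses the wave zone is itself screened. The cubic Galileon, which describes the DGP theory, was treated by perturbing a spherical background in \cite{dRTW,Chu} and numerically in \cite{Dar}, and it led to the pulsar limit $m_g\lesssim2\times10^{-28}$ eV \cite{Shao}. For the quartic Galileon, de Rham, Matas and Tolley \cite{dRMT} showed that the same method fails, because high multipoles are not suppressed and their sum diverges (see also the review \cite{Bounds}). Simulations \cite{dRGiT,Gerhardinger} have since found a finite luminosity dominated by the quadrupole, but they cannot reach the ratios of scales found in pulsars. We know of no analytic result for the total luminosity, and of no pulsar limit, when the quartic term dominates.

In this paper we solve this problem by keeping the quartic interaction exactly. There are two steps. Near the binary the field obeys a Monge-Amp\`ere equation, which we solve in closed form for two point masses. We then show that this static solution, evaluated at a suitable retarded time, solves the time dependent vacuum equation exactly. For a binary with reduced mass $\mu$ and relative velocity $(\dot s,v_\perp)$ the scalar luminosity at leading order is
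\be
\PP=\mu g\,\big(v_\perp^2+\chi\,\dot s^2\big),\qquad g=\frac{GM}{R_V^2},
\label{main}
\ee
where $M$ is the total mass and $\chi\le1/4$ is the function of the mass ratio given in Eq.~(\ref{chi}). The same near zone solution gives the luminosity in the regime of \cite{PMJ}, where we find it to be much larger than the linear result.

The tools for the first step are standard in optimal transport \cite{Brenier,Figalli}, whose connection with Galileons is discussed in \cite{Bonnefous}. Envelope and Legendre transform constructions of vacuum Galileon solutions appear in \cite{Fairlie,Primer}. The static two-body problem has been studied numerically for other screening interactions in \cite{Hiramatsu,Kuntz}. An enhancement of low frequency multipoles was found for the cubic Galileon by Chu and Trodden \cite{Chu}.

The plan of the paper is the following. Section \ref{theory} defines the theory and solves the near zone problem. Section \ref{screened} derives the energy loss when the wave zone is screened, and Section \ref{unscreened} does so when it is not. In Section \ref{obs} we state the limits of the calculation and compare with four binary pulsars. Section \ref{concl} contains the conclusions. Appendix \ref{app} derives the source and the energy loss of the nonlinear solution.

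\section{Quartic Galileon theory of the scalar graviton}\label{theory}

We set $\hbar=c=1$ and use the signature $(-,+,+,+)$. In the decoupling limit the tensor modes radiate as in GR. The scalar mode $\phi$ is normalized so that it gives a test body the acceleration $-\nabla\phi$. It obeys
\be
\sigma_1+\frac{\gamma}{m_g^2}\,\sigma_2+\frac{1}{m_g^4}\,\sigma_3=\frac{4\pi G}{3}\rho,\qquad \rho\equiv-T^\mu{}_\mu ,
\label{eom}
\ee
where $\sigma_k$ is the sum of the principal $k\times k$ minors of the matrix $\partial^\mu\partial_\nu\phi$. The first term, $\sigma_1=\Box\phi$, gives the vDVZ potential $-GM/3r$. The other two are the cubic and quartic Galileons, and the coefficient of the last one defines $m_g$. This is the theory of \cite{dRMT} without the quintic term, with $\pi=2M_{pl}\phi$, $\Lambda_4^3=\sqrt{24}\,m_g^2M_{pl}$ and $\gamma^2=\frac{2}{27}(\Lambda_4/\Lambda_3)^6$. As in that work we keep only the coupling to the trace of the stress tensor. Ghost-free massive gravity has further derivative couplings to matter \cite{Berezhiani}, which are not included here.

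For a point mass $M$, the variable $y=\phi_0'(r)/(m_g^2r)$ satisfies
\be
y+\gamma y^2+\frac{y^3}{3}=\frac{R_V^3}{3r^3},\qquad R_V\equiv\Big(\frac{GM}{m_g^2}\Big)^{1/3}.
\label{background}
\ee
For $r\ll R_V$ the field is $\phi_0\simeq gr$, with the constant acceleration
\be
g=\frac{GM}{R_V^2}=(GMm_g^4)^{1/3}.
\label{g}
\ee
Small perturbations of this background obey \cite{NRT,dRMT}
\be
-K_t\,\partial_t^2\delta\phi+\frac{1}{r^2}\partial_r\big(r^2K_r\,\partial_r\delta\phi\big)+\frac{K_\perp}{r^2}\nabla_{\bn}^2\delta\phi=0,
\label{linear}
\ee
where $\nabla_{\bn}^2$ is the Laplacian in the direction $\bn=\bx/r$ and
\begin{gather}
K_r=1+2\gamma y+y^2,\qquad K_\perp=\frac{1+\gamma y+(\gamma^2-1)y^2}{K_r},\nonumber\\
K_t=\frac{1+2\gamma y+(3\gamma^2-2)y^2+2\gamma y^3+y^4}{K_r}.
\end{gather}
We take $\gamma>1$ and of order unity, so that all three coefficients are positive. For $r\ll R_V$ we have $r^2K_r\simeq r^2K_t\simeq R_V^2$, and Eq.~(\ref{linear}) becomes
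\be
\Big(-\partial_t^2+\partial_r^2+\frac{\gamma^2-1}{R_V^2}\nabla_{\bn}^2\Big)\delta\phi=0 .
\label{oneD}
\ee
There is no centrifugal barrier. At frequencies $\omega\gg1/R_V$ each direction carries its own one dimensional wave. A point source treated as a perturbation then radiates a delta function in angle, whose energy flux is infinite. The source therefore has to be treated nonlinearly.

\subsection{Field of a binary in the near zone}

Let the masses $m_i=\nu_iM$ be at $\bz_i$, with separation $\bs=\bz_1-\bz_2=s\,\hat\bs$. The orbit has semi-major axis $a\ll R_V$, eccentricity $e$, frequency $\Omega=2\pi/P_b$ and velocity $v=\Omega a$. For $r\ll R_V$ and $r\ll1/\Omega$ we keep only the static part of $\sigma_3$. With $\phi=g\Psi$, Eq.~(\ref{eom}) reduces to
\be
\det(\partial_i\partial_j\Psi)=\frac{4\pi}{3}\sum_{i=1,2}\nu_i\,\delta^3(\bx-\bz_i),\qquad \Psi=r+o(r)\ \ \text{as}\ \ r\to\infty .
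\label{MA}
\ee
Eq.~(\ref{oneD}) would also allow angle dependent terms linear in $r$. Matching to the outer region will show that they are suppressed by $s/R_V$ or $v$. We take the branch on which $\Psi$ is convex, which contains the spherical solution and has non-negative gradient energy.

The determinant is the Jacobian of the map $\bx\to\bq=\nabla\Psi$. Eq.~(\ref{MA}) therefore says that the slopes $\bq$ of the planes which support $\Psi$ at $\bz_i$ fill a region $C_i$ of volume $4\pi\nu_i/3$ \cite{Figalli}. By convexity and the boundary condition, all slopes lie in the unit ball.

To find $C_i$, consider the Legendre transform $f(\bq)=\sup_{\bx}[\bq\cdot\bx-\Psi(\bx)]$, and define
\be
f_i(\bq)=\bq\cdot\bz_i-b_i,\qquad b_i=\Psi(\bz_i).
\ee
We have $f\ge f_i$ everywhere, with equality on $C_i$. The two regions can overlap only on the plane $f_1=f_2$, and their volumes add up to that of the ball. Hence they fill the ball, and
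\be
f=\max(f_1,f_2),\qquad \Psi(\bx)=\max_{|\bq|\le1}\big[\bq\cdot\bx-f(\bq)\big].
\label{static}
\ee
The regions $C_i$ are the two caps into which the plane $\bq\cdot\hat\bs=\beta$ cuts the ball, where $\beta=(b_1-b_2)/s$. The volume of the first cap gives $\nu_1=\frac14(1-\beta)^2(2+\beta)$, so that
\be
\beta=2\sin\Big(\frac13\arcsin\frac{m_2-m_1}{M}\Big),\qquad \frac{\mu}{M}=\nu_1\nu_2=\frac{(1-\beta^2)^2(4-\beta^2)}{16}.
\label{beta}
\ee
Conversely, Eq.~(\ref{static}) with this $\beta$ has the required regions $C_i$. It is thus the unique convex solution, up to a common additive constant in the $b_i$.

An interior maximum in Eq.~(\ref{static}) requires $\bx$ to lie on the segment joining the bodies. Off this segment the maximum is at a single point with $|\bq|=1$. There $\Psi$ equals $|\bx-\bz_i|+b_i$ in a cone around each body, and $\beta\,\hat\bs\cdot(\bx-\bz_2)+\sqrt{1-\beta^2}\,\varrho+b_2$ between the cones, where $\varrho$ is the distance from the axis. The gradient is continuous across the cones. Far from the binary, uniformly in angle,
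\be
\Psi=r-f(\bn)+O(s^2/r).
\label{far}
\ee

The force on body $i$ is $-m_ig$ times the centroid of $C_i$. It is an attraction of magnitude
\be
F=\frac{3Mg}{4}\int_\beta^1\xi(1-\xi^2)\,d\xi=\frac{3\mu g}{4-\beta^2}.
\ee
This is of order $(a/R_V)^2$ relative to the Newtonian force, so we may use Keplerian orbits.

\section{Radiation from binaries with a screened wave zone}\label{screened}

We first consider $\Omega R_V\gg1$. The waves then form in the region where Eq.~(\ref{eom}) reduces to
\be
\sigma_3=\frac{4\pi G}{3}m_g^4\,\rho ,
\label{quartic}
\ee
with all time derivatives included. The coefficients of Eq.~(\ref{linear}) vary slowly over a wavelength, so the waves leave the screened region without reflection. We therefore look for a purely outgoing solution of Eq.~(\ref{quartic}).

\subsection{Outgoing solutions of the nonlinear equation}

Let $f(u,\bq)$ be periodic in a time variable $u$ and convex in $\bq$ on the unit ball, with $|\dot f|<1$, where the dot is $\partial_u$. Let $\Psi(\bx,u)$ be its Legendre transform as in Eq.~(\ref{static}). We define a retarded time $u(t,\bx)$ and a field $\phi$ by
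\be
t=u+\Psi(\bx,u),\qquad \phi=\tilde g\,\psi,\qquad \psi=t-u,
\label{solution}
\ee
where $\tilde g$ is a constant. The right side of the first equation increases strictly with $u$, so $u$ is unique. If $\bq$ denotes the point where the maximum is attained, then $\nabla\Psi=\bq$ and $\partial_u\Psi=-\dot f$. It follows that
\be
du=w\,(dt-\bq\cdot d\bx),\qquad \partial_t\psi=1-w,\qquad \nabla\psi=w\,\bq,\qquad w\equiv\frac{1}{1-\dot f}.
\label{gradient}
\ee

Wherever $|\bq|=1$, the vector $k_\mu=\partial_\mu u$ is null. Differentiating $k^\mu k_\mu=0$ gives $(\partial_\mu\partial_\nu\psi)k^\nu=0$. The adjugate of this symmetric matrix is therefore zero or proportional to $k^\mu k^\nu$. Since $\sigma_3$ is the trace of the adjugate, it vanishes. Thus Eq.~(\ref{solution}) is an exact vacuum solution of Eq.~(\ref{quartic}) for any such $f$. By Eq.~(\ref{far}), at large distances
\be
\psi\simeq r-f(u,\bn),\qquad u=t-r+O(s),
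\ee
which is an outgoing wave. In the near zone it reduces to the static solution, with corrections of relative order $v$.

The source occupies the points with $|\bq|<1$, and it is calculated in Appendix \ref{app}. Because the field is periodic, the mean luminosity equals the mean rate at which the source does work on the field. With $\tilde M=M(\tilde g/g)^3$, the exact results are
\be
\overline{\int\rho\,d^3x}=\tilde M\,\langle w^2\rangle,\qquad
\overline{\PP}=-\overline{\int\rho\,\partial_t\phi\,d^3x}=\tilde M\tilde g\,\big\langle w^3-w^2\big\rangle .
\label{exactP}
\ee
Here the bar is a time average, and $\langle\cdots\rangle$ is an average over $u$ and over the unit sphere $\bq=\bn$. The luminosity depends only on the values of $f$ on this sphere.

\subsection{Exact solution for an equal mass circular binary}

For equal masses on a circular orbit we take $f=\frac12|\bq\cdot\bs(u)|$. Then $\Psi(\bx,u)$ is the distance from $\bx$ to the segment which joins the bodies at time $u$. We show in Appendix \ref{app} that the interior of the segment carries no source, and that
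\be
\rho=\tfrac12\tilde M\,\Gamma^2\sum_{i=1,2}\delta^3\big(\bx-\bz_i(t)\big),\qquad \Gamma=(1-v^2/4)^{-1/2}.
\label{rhoexact}
\ee
A moving point mass has $\rho=m_i\Gamma^{-1}\delta^3(\bx-\bz_i)$, so the choice $\tilde g=g/\Gamma$ gives exactly the source of the binary.

On each hemisphere $\dot f=\bn\cdot\dot\bz_i$, with $\dot\bz_i\perp\bs$. Hence $\langle w^2\rangle=\Gamma^2$ and $\langle w^3\rangle=\Gamma^4$, and Eq.~(\ref{exactP}) gives
\be
\PP=Mg\,(1-\Gamma^{-2})=\mu g\,v^2 .
\label{equal}
\ee
This is an exact result of Eq.~(\ref{quartic}) for any speed $v/2<1$ of the bodies.

\subsection{Energy loss for arbitrary masses and eccentricity}

For a general orbit with $v\ll1$, we set $\tilde g=g$ and use the function $f$ of Eq.~(\ref{static}) with the positions $\bz_i(u)$. The vacuum equation is again solved exactly off the segment. According to Appendix \ref{app}, the source consists of two point masses $m_i[1+O(v)]$, displaced from the true positions by $O(va)$, and a line source of total strength $O(v^2)M$. Its total strength at a given time is
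\be
\int\rho\,d^3x=M\big[1+3\langle\dot f\rangle_{\bn}+O(v^2)\big],
\label{monopole}
\ee
where $\langle\cdots\rangle_{\bn}$ is the average over the sphere alone. Conservation of mass requires $\langle\dot f\rangle_{\bn}=0$, and this fixes the additive function of time which the static problem leaves free. The remaining mismatch of the source lies in the near zone. It calls for corrections to $f$ of relative order $v$, which we neglect.

Write $\xi=\bn\cdot\hat\bs$ and $(\xi-\beta)_+=\max(\xi-\beta,0)$. In the centre of mass frame $\bz_2=-\nu_1\bs$, and on the sphere we obtain
\be
f=s\,H(\xi),\qquad H(\xi)=(\xi-\beta)_+-\frac{(1-\beta)^2}{4}-\nu_1\xi .
\label{H}
\ee
The last two terms are exactly the $\ell=0$ and $\ell=1$ Legendre components of the first. There is therefore no monopole or dipole radiation at this order.

To leading order in $v$, Eq.~(\ref{exactP}) and its analogue for the angular momentum $L$ (Appendix \ref{app}) are
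\be
\overline{\PP}=3Mg\,\langle\dot f^2\rangle,\qquad \overline{\dot L}=3Mg\,\langle\dot f\,\partial_\varphi f\rangle,
\label{fluxes}
\ee
where $\varphi$ is the azimuth about the orbital axis. From Eq.~(\ref{H}), $\dot f=\dot sH+H'\,\bn\cdot\mathbf v_\perp$, where $\mathbf v_\perp=s\,d\hat\bs/du$. The cross term vanishes on averaging around $\hat\bs$. The two remaining angular integrals are
\begin{align}
\langle H^2\rangle_{\bn}&=\frac{(1-\beta)^3}{6}-\frac{(1-\beta)^4}{16}-\frac{\nu_1^2}{3}=\frac{(1-\beta^2)^3}{48},\\
\Big\langle H'^2\,\frac{1-\xi^2}{2}\Big\rangle_{\bn}&=\frac{\nu_2^2}{4}\int_\beta^1(1-\xi^2)\,d\xi+\frac{\nu_1^2}{4}\int_{-1}^\beta(1-\xi^2)\,d\xi=\frac{\nu_1\nu_2}{3}.
\end{align}
With Eq.~(\ref{beta}), these give the luminosity announced in Eq.~(\ref{main}),
\be
\PP=\mu g\,(v_\perp^2+\chi\dot s^2),\qquad \chi=\frac{1-\beta^2}{4-\beta^2}.
\label{chi}
\ee
It agrees with the exact result Eq.~(\ref{equal}). A rotation of $\bn$ is equivalent to the opposite rotation of $\hat\bs$, so the second integral also gives the angular momentum loss,
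\be
\overline{\dot L}=-\mu g\,s\,v_\perp=-gL .
\label{Ldot}
\ee

For a Keplerian orbit, $\overline{v_\perp^2}=(GM/a)\sqrt{1-e^2}$ and $\overline{v_\perp^2}+\overline{\dot s^2}=GM/a$. Using $E=-GM\mu/2a$ and $\dot P_b/P_b=-\frac32\dot E/E$, the scalar contribution to the period decay is
\be
\frac{\dot P_b}{P_b}=-3g\,\mathcal F,\qquad \mathcal F=\chi+(1-\chi)\sqrt{1-e^2}.
\label{Pbdot}
\ee
For a circular orbit this rate is independent of the period and of the mass ratio. Since $1-e^2\propto|E|L^2$, we also find
\be
\dot e=g\,(1-\chi)\,\frac{(1-e^2)\big(1-\sqrt{1-e^2}\big)}{e}.
\ee
The scalar radiation increases the eccentricity, whereas the tensor radiation reduces it. For a circular orbit the ratio of the two luminosities is
\be
\frac{\PP}{\PP_{GR}}=\frac{5M}{32\mu}\,\frac{1}{v^2(\Omega R_V)^2}.
\label{ratio}
\ee

We can now see why perturbation theory diverges. Expand $H=\sum_\ell H_\ell P_\ell(\xi)$. For a circular orbit the power in each multipole is
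\be
\PP_\ell=\frac{3\ell(\ell+1)}{2(2\ell+1)}H_\ell^2\,Mgv^2,\qquad H_2=\frac{5(1-\beta^2)^2}{16}=\frac{5\mu/M}{4-\beta^2}.
\label{multipoles}
\ee
For equal masses the quadrupole carries $45/64$ of the total. For $\nu_1\to0$ at fixed $\ell\ge2$ we have $H_\ell\to(2\ell+1)\nu_1/3$. These are the coefficients of a delta function, and they give the divergent series $\PP_\ell\propto\nu_1^2\ell^3$. In the nonlinear solution the small body radiates into a cap of angular radius $\sim\nu_1^{1/4}$. This cuts the series off at $\ell\sim\nu_1^{-1/4}$ and makes the total linear in $\nu_1$. No expansion in powers of the source can reproduce this behaviour. The total scales as $R_V^{-2}$, rather than as the $R_V^{-3}$ estimated with a multipole cutoff in \cite{dRMT}.

\section{Radiation from binaries with an unscreened wave zone}\label{unscreened}

The near zone solution does not depend on the value of $\Omega R_V$. For $a\ll r\ll\min(R_V,1/\Omega)$ it always gives $\delta\phi=-gf(t,\bn)$, which serves as the boundary value at $r\to0$ for Eq.~(\ref{linear}). For $\Omega R_V\lesssim1$ the linearization is justified for each fixed multipole, in spite of the kink in $H$. The reason is that the nonlinear terms are second derivatives of expressions with two factors of $\partial\delta\phi$. After projection on a spherical harmonic they are suppressed by $|\partial\delta\phi|/g\sim a/r+v$.

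Let $U_\ell(r)e^{-i\omega t}$ be the outgoing solution of Eq.~(\ref{linear}) with $U_\ell(0)=1$, and let $f_{\ell n}$ be the part of $f$ with multipole $\ell$ and frequency $n\Omega$. The flux density is $-(3/4\pi G)K_r\,\partial_t\delta\phi\,\partial_r\delta\phi$. Evaluating the flux at $r\to0$ gives
\be
\overline{\PP}=3Mg\sum_{\ell\ge2}\sum_{n\ge1}\mathcal T_\ell(n\Omega)\,\langle\dot f_{\ell n}^2\rangle,\qquad \mathcal T_\ell(\omega)=\frac{\mathrm{Im}\,U_\ell'(0)}{\omega}>0 .
\label{general}
\ee
Apart from $\gamma$, the factor $\mathcal T_\ell$ depends only on $\omega R_V$. For $\omega R_V\gg\ell$ the WKB solution gives $\mathcal T_\ell=1+O(\ell^2/\omega^2R_V^2)$, and we recover Eq.~(\ref{fluxes}).

Now take $a\ll R_V\ll1/\Omega$, which is the hierarchy assumed in \cite{PMJ}. The whole screened region is then quasi-static and the quadrupole dominates. Its radial function satisfies
\be
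(r^2K_rU_2')'=6K_\perp U_2,\qquad U_2(0)=1,\qquad U_2\to\zeta\,(R_V/r)^3\ \ \text{for}\ \ r\gg R_V .
\label{U2}
\ee
Since $K_r$ and $K_\perp$ are positive, the decaying solution has no zero. Thus $\zeta$ is a positive number which depends only on $\gamma$.

In one case $\zeta$ can be found explicitly. By translation invariance $U_1=\phi_0'/g$ solves the static $\ell=1$ equation, and Eq.~(\ref{background}) gives $rU_1'/U_1=-(2+\gamma y)/K_r$. Substitution shows that $U_2=U_1^{3/2}$ solves Eq.~(\ref{U2}) if $(2+\gamma y)^2=4K_rK_\perp$, which holds for $\gamma^2=4/3$. Since $U_1\to R_V^2/3r^2$, in this case $\zeta=3^{-3/2}$.

Outside $R_V$ the quadrupole field is $\delta\phi=-\zeta H_2\,GMR_Vs\,P_2(\xi)/r^3$. The linear theory would give $-\frac13G\mu s^2P_2(\xi)/r^3$. Comparing the two, the scalar quadrupole moment seen from outside is
\be
Q_{ij}=\frac{15\zeta}{4-\beta^2}\,\mu\,R_V\,s\,\Big(\hat s_i\hat s_j-\frac13\delta_{ij}\Big),
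\label{Q}
\ee
in place of $\mu s^2(\hat s_i\hat s_j-\delta_{ij}/3)$. It radiates as a free field, with $\PP=(G/90)\dddot Q_{ij}\dddot Q_{ij}$. For a circular orbit,
\be
\frac{\PP}{\PP_{GR}}=\frac{1}{18}\Big(\frac{15\zeta}{4-\beta^2}\Big)^2\frac{R_V^2}{a^2}.
\label{lowfreq}
\ee
The factor $1/18$ is the linear FP result of \cite{PMJ}. In this theory the screened region enhances it by a factor of order $(R_V/a)^2=(\Omega/m_g)^{4/3}$, so the condition $\Omega R_V\ll1$ is not enough for the linear result to hold. Eqs.~(\ref{ratio}) and (\ref{lowfreq}) both reach order $v^{-2}$ at $\Omega R_V\sim1$.

\section{Constraints from observations}\label{obs}

\begin{table}[h]
\caption{\label{table}Pulsar parameters and the limits from Eq.~(\ref{Pbdot}). The residual is the intrinsic $\dot P_b$ minus its GR value, with the $1\sigma$ error. The last two rows are evaluated at the limiting mass.}
\centering
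\begin{tabular}{|l|c|c|c|c|}
\hline
PSR & J1713+0747 & J1738+0333 & B1913+16 & J0737$-$3039\\
Data from & \cite{Zhu} & \cite{Freire} & \cite{Weisberg} & \cite{Kramer}\\
\hline
$M$ (solar masses) & 1.62 & 1.64 & 2.828 & 2.587\\
$P_b$ (d) & 67.825 & 0.35479 & 0.32300 & 0.10225\\
$e$ & $7.5\times10^{-5}$ & $3.4\times10^{-7}$ & 0.617 & 0.0878\\
Residual $\dot P_b$ ($10^{-15}$) & $30\pm150$ & $1.8\pm3.7$ & $4.6\pm4.0$ & $0.05\pm0.08$\\
\hline
$\mathcal F$ & 1.000 & 1.000 & 0.840 & 0.997\\
Limit on $g$ ($10^{-12}\,\mathrm{m\,s^{-2}}$) & 5.1 & 24 & 34 & 1.8\\
Limit on $m_g$ ($10^{-29}$ eV) & 1.9 & 5.9 & 6.7 & 0.76\\
\hline
$\Omega R_V$ & 23 & $2.1\times10^3$ & $2.5\times10^3$ & $3.3\times10^4$\\
$\epsilon=v\,\Omega R_V$ & 0.005 & 2.4 & 3.6 & 68\\
\hline
\end{tabular}
\end{table}

We use the two systems considered in \cite{PMJ}, together with the wide binary PSR J1713+0747 and the double pulsar PSR J0737$-$3039. Their parameters are listed in Table \ref{table}.

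\subsection{Vainshtein radius and limits of the calculation}

Eqs.~(\ref{exactP}) and (\ref{equal}) are exact consequences of Eq.~(\ref{quartic}). Their application to a general binary in the full theory is a leading order matched expansion in $v$, $a/R_V$ and $1/\Omega R_V$. We have not proved that the solution is stable.

The relevant parameter for stability can be identified by power counting. The angular stiffness $K_\perp\simeq\gamma^2-1$ comes from the terms dropped in Eq.~(\ref{quartic}). The wave changes it through products such as $\partial_t^2\delta\phi\,\phi_0''/m_g^4$, where $\phi_0''\simeq-\gamma m_g^2$. These are of order
\be
\epsilon=\Omega^2aR_V=v\,\Omega R_V .
\ee
The same parameter controls the steepening of the wave on its way out to $R_V$. In the window $1\ll\Omega R_V\ll1/v$ both effects are small. For $\epsilon\gtrsim1$ the solution of Eq.~(\ref{quartic}) is unchanged, but short wavelength angular modes could grow and part of the wave could be reflected. Limits obtained at $\epsilon\gtrsim1$ assume that neither effect changes the mean energy loss.

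We have treated the binary as isolated. At the limits in Table \ref{table}, $R_V<0.5$ pc. For a Galactic density of $0.1\,M_\odot\,\mathrm{pc}^{-3}$ the ambient mass within $R_V$ is then about $2\%$ of $M$ or less. Also $(a/R_V)^2<10^{-10}$, so the masses may be taken from the GR timing solutions.

The scalar charge of a neutron star is smaller than its mass by a fraction $\delta$ of the order of its fractional binding energy \cite{Hui}. To include this, one replaces the masses in the source by charges $q_i$ and adds to $f$ the dipole $\bn\cdot\mathbf Z$, where $\mathbf Z$ is the centre of charge. For a circular orbit Eq.~(\ref{fluxes}) then gives $\PP=g\sum_iq_i\dot z_i^2$, with $g$ computed from the total charge. This weakens the limit on $m_g$ by at most a factor $1/(1-\delta)$, which is not included in the table.

\subsection{Constraints on the graviton mass}

The predicted contribution to $\dot P_b$ is negative, while all four residuals have positive central values. We require its magnitude to be less than twice the error $\sigma$ of the residual, which is conservative at $95\%$ C.L. Eqs.~(\ref{Pbdot}) and (\ref{g}) give
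\be
g<\frac{2\sigma}{3\mathcal FP_b},\qquad m_g=\Big(\frac{g^3}{GM}\Big)^{1/4}.
\ee
The resulting limits are shown in Table \ref{table}. They do not depend on $\gamma$ at this order.

Wide binaries are useful here because $\dot P_b/P_b$ does not fall with the period. At its limiting mass PSR J1713+0747 has $\Omega R_V=23$ and $\epsilon=0.005$, so it lies inside the window described above. It gives
\be
m_g<1.9\times10^{-29}\ \mathrm{eV}.
\label{bound1}
\ee
The double pulsar is close to the equal mass circular case for which we have the exact solution. It gives
\be
m_g<7.6\times10^{-30}\ \mathrm{eV},
\label{bound2}
\ee
subject to the assumption stated for $\epsilon\gtrsim1$.

No allowed window opens at larger masses in the screened regime. Both $\Omega R_V$ and $\epsilon$ scale as $m_g^{-2/3}$. PSR J1713+0747 reaches $\Omega R_V=1$ at $m_g\simeq2\times10^{-27}$ eV. By then PSR J1738+0333 and PSR B1913+16 have $\epsilon<1$, and their predicted excess decay is about a hundred times the allowed value. The excess grows to order $v^{-2}$ times the GR rate at $\Omega R_V\sim1$, and then follows Eq.~(\ref{lowfreq}). For $\gamma$ of order unity it remains far above the observational errors as long as $m_g\ll\Omega\sim10^{-19}$ eV.

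\section{Conclusions}\label{concl}

We have calculated the scalar radiation from a binary in the quartic Galileon theory, where perturbation theory about a spherical background diverges. The near zone field is given by Eq.~(\ref{static}), and Eq.~(\ref{solution}) continues it into the wave zone. This solves the deep Vainshtein equation exactly for an equal mass circular binary, and to leading order in the velocity for any bound orbit and mass ratio. The luminosity is finite, and the orbital decay is given in closed form by Eq.~(\ref{Pbdot}).

The calculation of \cite{PMJ} applies above a threshold mass of order $10^{-23}$ to $10^{-22}$ eV. In the quartic theory the screened region changes the scalar luminosity above this threshold by a large factor, Eq.~(\ref{lowfreq}). The nonlinear solution also extends the pulsar test more than five orders of magnitude below the threshold.

Our limits may be compared with the value $2\times10^{-28}$ eV found for the cubic Galileon in \cite{Shao}, which used earlier double pulsar data. In the corresponding convention $\Lambda_4^3=m^2M_{pl}$, Eqs.~(\ref{bound1}) and (\ref{bound2}) become $m<4.1\times10^{-29}$ eV and $m<1.7\times10^{-29}$ eV. Static solar system limits on the quartic Galileon, of order $10^{-30}$ eV \cite{Bounds}, remain stronger. The limits found here test the radiative sector of the same theory.

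The simulations of \cite{dRGiT} also find that the quadrupole dominates, but with a much steeper multipole spectrum than Eq.~(\ref{multipoles}). In their fiducial run the quartic term dominates only out to about $1.7a$, while $1/\Omega=5a$, so they probe a different regime. Eq.~(\ref{equal}) provides a test for future simulations in which the quartic term dominates in the wave zone.

Two questions remain open. One is the stability of the radiating solution, in particular for $\epsilon\gtrsim1$. The other is the effect of the quintic Galileon and of the derivative couplings to matter, which must be understood before our limits can be applied to the full ghost-free massive gravity theory.

\appendix
\section{SOURCE AND ENERGY LOSS OF THE OUTGOING SOLUTION}\label{app}

We first take $f$ to be smooth and strictly convex in $\bq$, and obtain point sources as a limit. In this appendix $\nabla$ and $\partial_i$ act on $\bq$. In the source region $|\bq|<1$, and the maximum condition gives
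\be
\bx=\nabla f,\qquad t=u+\bq\cdot\nabla f-f .
\label{coords}
\ee
We can therefore use $(u,\bq)$ as coordinates there. By Eq.~(\ref{quartic}), $\rho=(3\tilde M/4\pi)\,\sigma_3[\psi]$.

From Eq.~(\ref{gradient}), $p^\mu\equiv\partial^\mu\psi=(w-1,\,w\bq)$. The 4-form $\mathcal S=\sigma_3[\psi]\,dt\wedge d^3x$ is the sum of the four terms obtained from $dp^0\wedge dp^1\wedge dp^2\wedge dp^3$ by replacing one $dp^\mu$ with $dx^\mu$. Define
\be
\Sigma_i=\tfrac12\epsilon_{ijk}\,dq^j\wedge dq^k,\qquad \alpha=(dx^i-q^i\,dt)\wedge\Sigma_i ,
\ee
so that $d\alpha=3\,dt\wedge d^3q$. Then
\be
\mathcal S=w^3\,dt\wedge d^3q+w^2\,dw\wedge\alpha=\tfrac13\,d(w^3\alpha).
\label{S}
\ee
We also have $dt\wedge d^3q=(w^{-1}+\bq\cdot\nabla\dot f)\,du\wedge d^3q$ and $\nabla w=w^2\nabla\dot f$. These give
\be
w\,\mathcal S=\tfrac14\,d(w^4\alpha)+\tfrac14w^4\,dt\wedge d^3q=\tfrac14\,d(w^4\alpha)+\tfrac1{12}\nabla\cdot(w^3\bq)\,du\wedge d^3q .
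\ee
On the boundary $|\bq|=1$ we have $\Sigma_i=n_i\,d^2n$, and so $\alpha=-w^{-1}du\wedge d^2n$. Applying Stokes' theorem over one period,
\be
\int\mathcal S=\frac13\oint w^2\,du\,d^2n,\qquad \int w\,\mathcal S=\Big(\frac14+\frac1{12}\Big)\oint w^3\,du\,d^2n .
\ee
Since $-\partial_t\psi=w-1$, this proves Eq.~(\ref{exactP}).

To locate the source, write $\mathcal S=\Xi\,du\wedge d^3q$ and $\Delta_{ij}=\delta_{ij}-q_iq_j$. Eq.~(\ref{coords}) gives
\be
\alpha=\Big(\Delta_{ij}\partial_j\dot f-\frac{q_i}{w}\Big)du\wedge\Sigma_i+\Delta_{ij}\,\partial_i\partial_jf\,d^3q .
\ee
Inserting this in Eq.~(\ref{S}) and using $\partial_i\Delta_{ij}=-4q_j$, the third derivatives of $f$ cancel and we find
\be
\Xi=w^2+2w^3\,\bq\cdot\nabla\dot f+w^4\Delta_{ij}\big(\ddot f\,\partial_i\partial_jf-\partial_i\dot f\,\partial_j\dot f\big).
\label{Xi}
\ee

For the binary we regulate Eq.~(\ref{static}) as $f=f_2+W(D)+\varepsilon\,q^2/2$. Here $D=f_1-f_2=\bq\cdot\bs-\beta s$, and $W$ is a smooth convex approximation to $\max(D,0)$. The limit $\varepsilon\to0$ can be taken directly in Eq.~(\ref{Xi}). The source then lies at
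\be
\bx=\bz_2+\lambda\bs,\qquad t=u+b_2+\lambda\beta s,\qquad \lambda=W'\in[0,1],
\ee
where the second relation holds as $W\to\max(D,0)$. The two caps map to the bodies and the disc $D=0$ maps to the segment between them.

The terms in Eq.~(\ref{Xi}) quadratic in $W''$ cancel. The terms linear in $W''$ are
\be
W''\Big\{2w^3\dot D\;\bq\cdot\bs+w^4\Delta_{ij}\,s_i\big(A\,s_j-2\dot D\,V_j\big)\Big\},
\label{line}
\ee
where $A=\ddot f_2+\lambda\ddot D$ and $\mathbf V=\dot\bz_2+\lambda\dot\bs$. Since $W''dD=d\lambda$, the line density at each point of the segment is proportional to the integral of the braces over the disc. All other terms are bounded and give the two point sources.

For the equal mass circular orbit, $\beta=0$ and the $b_i$ can be set to zero. On the disc $\bq\cdot\bs=0$, so $\Delta_{ij}s_i=s_j$ and $A=0$, and also $\mathbf V\cdot\bs=0$. Every term of Eq.~(\ref{line}) vanishes, and there is no line source. In each half ball $f=\bq\cdot\bz_i$ and $t=u$, and Eq.~(\ref{Xi}) reduces to $\Xi=\Gamma^{-2}w^4$. The integral of $w^4$ over a half ball is $2\pi\Gamma^4/3$. This gives Eq.~(\ref{rhoexact}).

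For a general slow orbit, $\dot D=\bq\cdot\mathbf v_\perp$ on the disc. The first order part of the braces in Eq.~(\ref{line}) is $2\beta s\,\bq\cdot\mathbf v_\perp$, whose integral over the disc is zero. The line source is therefore of order $v^2$. In the cap $C_i$ we have $dt=(1+\dot b_i)\,du$, and the point source has the strength
\be
\frac{3M}{4\pi}\int_{C_i}\frac{\Xi\,d^3q}{1+\dot b_i}=\frac{3M}{4\pi}\int_{C_i}\big[1+\nabla\cdot(\bq\,\dot f_i)\big]\,d^3q+O(v^2)=m_i\,[1+O(v)].
\ee
In the sum over the two caps, the boundary terms on the disc combine into the integral of $\dot D$, which vanishes. The boundary term on the sphere gives Eq.~(\ref{monopole}).

Finally, the torque on the source about the orbital axis is $-\int\rho\,\partial_\varphi\phi\,d^3x$. By Eqs.~(\ref{gradient}) and (\ref{coords}), $\partial_\varphi\psi=-w\,\partial_\varphi f$, where on the right $\varphi$ is the azimuth of $\bq$. To first order, $w\,\Xi=1+3\dot f+2\,\bq\cdot\nabla\dot f$. The bilinear form $\int\dot f\,\partial_\varphi h\,du\,d\varphi$ is symmetric in $f$ and $h$, as two integrations by parts show. Hence
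\be
\int w\,\Xi\,\partial_\varphi f\,du\,d^3q\simeq\int\nabla\cdot\big(\bq\,\dot f\,\partial_\varphi f\big)\,du\,d^3q=\oint\dot f\,\partial_\varphi f\,du\,d^2n ,
\ee
which is the second relation in Eq.~(\ref{fluxes}).

\end{document}
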